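\documentclass[11pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\def\m{\mathfrak{m}}
\def\BB{{\bf B}}
\def\CC{{\bf C}}
\def\ff{{\bf f}}
\def\hh{{\bf h}}
\def\pp{{\bf p}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title{\sc The Elimination Determinant of an Almost Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hong, Simis and Vasconcelos that the
determinant built from the linear and quadratic equations of a balanced ternary
almost complete intersection is nonzero. The matrix presents a direct summand of the
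polynomial ring, and the relations of this summand can be read off after reduction to
one variable. The same argument covers their binary and quaternary theorems, and shows
in every case that the determinant is a power of the elimination equation.
\end{abstract}

\section{Introduction}

\noindent
Let $I\subset R=k[x_1,\ldots,x_d]$ be an ideal of finite colength, minimally generated
by $d+1$ forms of degree $n$. Its {\em equations} are the elements of the kernel $L$ in
\[ 0\rightarrow L\lar S=R[T_1,\ldots,T_{d+1}]\lar R[It]\rightarrow 0 . \]
One of them, the {\em elimination equation}, defines the hypersurface parametrized by
the forms. J.~Hong, A.~Simis and W.~V.~Vasconcelos \cite{HSV} look for it in the
determinant of a matrix $\BB$ that records the coefficients of certain linear and
quadratic equations. Their main result \cite[Theorem 4.1]{HSV} is that $\det\BB\neq0$
when $d=3$ and the entries of the syzygies of $I$ generate $(x_1,x_2,x_3)^{n-1}$. They
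prove companion results for binary forms and for quaternary quadrics.

Such determinants come from the method of moving quadrics of T.~Sederberg and F.~Chen
\cite{SC}, and three approaches to them are in use. D.~Cox, R.~Goldman and M.~Zhang
\cite{CGZ} compute the rank of the linear system that defines the quadratic equations,
and then isolate a diagonal term of the determinant (see also \cite{Cox}, \cite{BCD}).
C.~D'Andrea \cite{DA} extended their theorem to maps that are not birational, where a
power of the elimination equation appears. In \cite{HSV} the quadratic equations are
counted by means of the syzygetic lemma, a canonical module and Hilbert functions, and
a separate argument on leading coefficients gives the nonvanishing. Last, L.~Bus\'e,
M.~Chardin and A.~Simis \cite{BCS} resolve graded pieces of the Rees algebra by
spectral sequences of the approximation complex, a method carried further in \cite{BC}
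and \cite{CW}.

Our contribution is a proof, not a new formula. In the degree that matters, the graded
piece of the Rees algebra is a direct summand of $R$. So $d$ of the variables $T_i$
form a regular sequence on it, and we may set them equal to zero. What remains is one
linear map, whose kernel and image count the linear and the quadratic equations. The
same computation shows that $\BB$ is a square presentation matrix of a torsion module,
so that $\det\BB\neq0$. We use only Nakayama's lemma, the basic properties of regular
sequences, and the duality of an Artinian complete intersection.

Reading $\BB$ as a presentation matrix is the point of view of \cite{BCS} and
\cite{BC}, and it is classical that a maximal Cohen--Macaulay module on a hypersurface
has a square presentation (\cite{Ei}, \cite{Be}). Setting $d$ variables to zero is the
counterpart, for modules, of taking leading coefficients in \cite{CGZ} and \cite{HSV}.
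The saving comes from doing this to the module before any equation has been constructed.

\begin{Notation}\label{notation}\rm
The field $k$ is arbitrary and $d\geq2$. All data are graded, so we do not localize at
$\m=(x_1,\ldots,x_d)$.
\begin{itemize}
\item $I=(J,a)$, where $J=(a_1,\ldots,a_d)$ is generated by a regular sequence. (As in
\cite{HSV}, $J$ is a minimal reduction of $I$.) The forms $a_1,\ldots,a_d,a$ have
degree $n$.
\item $T=T_{d+1}$ and $A=k[T_1,\ldots,T_d,T]$. To {\em evaluate} is to substitute $a_i$
for $T_i$ and $a$ for $T$. We write $S_i$ and $L_i$ for the components of degree $i$ in
these variables.
\item The elimination equation $\pp$ generates the kernel of the evaluation
$A\rightarrow R$. This kernel is a prime of height one, so $\pp$ is irreducible.
\item $I_1(\varphi)$ is the ideal generated by the entries of the syzygies of
$a_1,\ldots,a_d,a$, and $s$ is its initial degree. Thus $1\leq s\leq n$ and
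$J:a\subset I_1(\varphi)\subset\m^s$. The ideal $I$ is {\em $s$-balanced} if
$I_1(\varphi)=\m^s$.
\item $\sigma=d(n-1)$ and $\mu=(d-1)(n-1)-s$, so that
\begin{equation}\label{degrees}
(\mu+n)+(s-1)=\sigma \qquad\mbox{and}\qquad \mu+2n>\sigma .
\end{equation}
\item $N=\dim_kR_\mu$ and $q=\dim_kR_{s-1}$.
\item $K\subset L$ is the graded $A$-module of the equations with coefficients in
$R_\mu$. Thus $K_1$ is the space of syzygies of degree $\mu$, and $K_2/A_1K_1$ is the
part of $L_2/S_1L_1$ with coefficients of degree $\mu$.
\end{itemize}
\end{Notation}

The argument is Lemma~\ref{onto} and Theorem~\ref{main}. Proposition~\ref{balanced} is
not used in it. That proposition confirms that our quadrics are the ones chosen in
\cite{HSV}, so that no count is borrowed from there. The remaining sections substitute
values for $d$ and $s$, and the main result of \cite{HSV} is Theorem~\ref{ternary}.

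\section{Syzygies and Reduction to One Variable}

Throughout this section we assume that $0\leq\mu<n$. This holds in all three cases
treated in \cite{HSV}.

\subsubsection*{Duality}

The Koszul resolution of $R/J$ ends in $R(-dn)$, so the socle of $R/J$ is
one-dimensional and lies in degree $\sigma$. Every nonzero form of $R/J$ has a nonzero
multiple in the socle. Hence $R/J$ vanishes in degrees above $\sigma$, and the products
\begin{equation}\label{pairing}
(R/J)_i\times(R/J)_{\sigma-i}\lar(R/J)_\sigma\simeq k
\end{equation}
are perfect pairings. This is Macaulay's duality.

\begin{Lemma}\label{onto}
Multiplication by $a$ is a surjection $\alpha\colon R_\mu\rightarrow(R/J)_{\mu+n}$, of
rank $q$.
\end{Lemma}

\demo In degrees $\mu$ and $s-1$ the rings $R$ and $R/J$ agree. By (\ref{degrees}) and
(\ref{pairing}), the transpose of $\alpha$ is multiplication by $a$ from $R_{s-1}$ to
$(R/J)_{s-1+n}$. It is injective because $J:a\subset\m^s$. \QED

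\subsubsection*{The determinant}

Let $\ff$ be any basis of $K_1$, and let $\hh$ be any list of forms in $K_2$ that gives
a basis of $K_2/A_1K_1$. Let $[R_\mu]$ be the row of monomials of degree $\mu$. The
matrix $\BB$, with entries in $A$, is defined by
\begin{equation}\label{content}
[\ff,\hh]=[R_\mu]\cdot\BB .
\end{equation}

\begin{Theorem}\label{main}
There are $N-q$ forms in $\ff$ and $q$ forms in $\hh$, and together they generate $K$.
The matrix $\BB$ is therefore square. Its determinant is nonzero, has degree $N+q$, and
is a power of $\pp$ up to a scalar.
\end{Theorem}

\demo Let $A$ act on $R$ by evaluation, and consider the graded $A$-module
\[ V=R_\mu\oplus R_{\mu+n}\oplus R_{\mu+2n}\oplus\cdots . \]
Since $0\leq\mu<n$, it consists of all the components of $R$ of degree congruent to
$\mu$ modulo $n$. So it is a direct summand of $R$, and $T_1,\ldots,T_d$ is a regular
sequence on it. Let a bar denote reduction modulo this sequence. As $\mu+2n>\sigma$,
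\[ \overline V=\bigoplus_{i\geq0}(R/J)_{\mu+in}=R_\mu\oplus(R/J)_{\mu+n}, \]
and $T$ maps the first summand to the second by $\alpha$.

By Lemma~\ref{onto}, $R_\mu$ generates $\overline V$. By Nakayama's lemma it generates
$V$, so evaluation gives an exact sequence
\[ 0\rightarrow K\lar R_\mu\otimes_kA\lar V\rightarrow0 . \]
This stays exact modulo a sequence that is regular on $V$ (apply the snake lemma to one
element at a time). Thus $\overline K$ is the kernel of
$R_\mu\otimes_kk[T]\rightarrow\overline V$, that is,
\[ \overline K=(\ker\alpha)\,T\oplus R_\mu T^2\oplus R_\mu T^3\oplus\cdots . \]
Consequently
\begin{equation}\label{generators}
K/A_1K=\overline K/T\overline K=(\ker\alpha)\,T\ \oplus\ (R_\mu/\ker\alpha)\,T^2 .
\end{equation}
The two summands are $K_1$ and $K_2/A_1K_1$, and their dimensions are $N-q$ and $q$. By
Nakayama's lemma again, $\ff$ and $\hh$ generate $K$.

Finally $\pp R_\mu\subset K$, so $\pp\cdot{\rm Id}=\BB\CC$ for some square matrix $\CC$
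over $A$. Hence $\det\BB$ divides $\pp^N$. It is therefore nonzero and, up to a scalar,
a power of the irreducible polynomial $\pp$. Its degree is $(N-q)+2q$. \QED

\medskip

The last paragraph is the usual matrix factorization step, which also ends the proof of
\cite[Theorem 3.5]{HSV}.

\subsubsection*{Balanced ideals}

For a balanced ideal, the quadrics in \cite{HSV} are taken to be minimal generators of
the whole $R$-module $L_2/S_1L_1$. We check that this is the same choice as ours.

\begin{Proposition}\label{balanced}
If $I$ is $s$-balanced, then $L_2/S_1L_1$ is generated by forms with coefficients of
degree $\mu$. Its homogeneous minimal generating sets are therefore the bases of
$K_2/A_1K_1$.
\end{Proposition}

\demo Let $G=cT^2+\sum_{i\leq d}T_iG_i\in L_2$, with $G_i\in S_1$, have coefficients of
degree $t$. If $z_i\in I$ is the value of $G_i$, then $ca^2+\sum a_iz_i=0$.

(a) {\em If $c\in J:a$, then $G\in S_1L_1$.} Subtracting $T$ times an element of $L_1$,
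we may assume $c=0$. Then $\sum a_iz_i=0$, so $z_i=\sum_jb_{ij}a_j$ for an alternating
matrix $(b_{ij})$. Thus $G=\sum_iT_i\,(G_i-\sum_jb_{ij}T_j)\in S_1L_1$.

(b) Suppose $t\geq\mu$. By (\ref{generators}), the coefficients of $T^2$ in $\hh$ span
$R_\mu$ modulo $\ker\alpha=(J:a)_\mu$. After subtracting an $R$-combination of $\hh$
from $G$, we are in case (a).

(c) Suppose $t<\mu$. For any syzygy $\sum a_iw_i+aw=0$ we have
$\sum a_i(wz_i-caw_i)=0$, so $wz_i-caw_i\in J$. Since $wI\subset J$, both $caw_i$ and
$caw$ lie in $J$. This says that $ca\,\m^s\subset J$. But $t+n\leq\sigma-s$ by
(\ref{degrees}), so (\ref{pairing}) forces $ca\in J$, and (a) applies. \QED

\medskip

Step (a) is the Koszul argument of \cite{CGZ} and \cite{HSV}. See \cite{MP} for
versions in higher degrees.

\section{Binary Ideals}

Let $d=2$. By the Hilbert--Burch theorem, $L_1$ has a basis $f,g$ with coefficients of
degrees $s\leq n-s$. Here $\mu=n-s-1$, $N=n-s$ and $q=s$, and we may take for $\ff$ the
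products of $f$ with the monomials of degree $n-2s-1$. Theorem~\ref{main} reads as
follows.

\begin{Theorem}\label{binary}
For every binary ideal as in Notation~{\rm\ref{notation}}, $\det\BB$ is a nonzero
polynomial of degree $n$, and is a power of $\pp$ up to a scalar.
\end{Theorem}

This contains \cite[Theorems 3.1 and 3.5]{HSV}. The quadrics used there are $s$ forms
with coefficients of degree $\mu$ that complete $f,g$ to a minimal generating set of
$(f,g):\m^s$. They lie in the prime ideal $L$ and are linearly independent modulo
$(f,g)$, so they are one of our choices of $\hh$.

\section{Ternary Ideals}

\begin{Theorem}\label{ternary}
Let $I\subset k[x_1,x_2,x_3]$ be an $(n-1)$-balanced almost complete intersection of
finite colength, generated by forms of degree $n$. Then:
\begin{enumerate}
\item[{\rm(i)}] The syzygies of degree $n-1$ have a basis $\ff_1,\ldots,\ff_n$, and
$n\leq7$.
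\item[{\rm(ii)}] $L_2/S_1L_1$ is minimally generated by forms
$\hh_1,\ldots,\hh_{\binom n2}$ with coefficients of degree $n-1$.
\item[{\rm(iii)}] For every such choice, the matrix $\BB$ of {\rm(\ref{content})}
satisfies $\det\BB\neq0$. Moreover $\det\BB$ has degree $n^2$ and is a power of $\pp$
up to a scalar.
\end{enumerate}
\end{Theorem}

\demo We have $s=\mu=n-1$, $N=\binom{n+1}2$ and $q=\binom n2$, so $N-q=n$ and
$N+q=n^2$. Apply Theorem~\ref{main} and Proposition~\ref{balanced}. For the bound on
$n$, the $4n$ coefficients of the $\ff_i$ span $R_{n-1}$, so $4n\geq\binom{n+1}2$. \QED

\begin{Remark}{\rm
In \cite[Proposition 4.4]{HSV} the statement that $\det\BB$ is a power of $\pp$ is
obtained under a further hypothesis on $(L_1):\m^{n-1}$, which is not needed here.
Also, Theorem~\ref{main} asks only that $s=n-1$, with no bound on $n$. This condition
amounts to $I_{2n-1}=R_{2n-1}$, the maximal rank hypothesis of \cite{CGZ}. So the proof
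also gives the determinantal formula of \cite{CGZ} and \cite{DA} for triangular
surfaces.
}\end{Remark}

\begin{Example}{\rm
Let $J=(x_1^3,x_2^3,x_3^3)$ and $a=x_1x_2x_3$, as in \cite[Example 4.2]{HSV}.
\begin{itemize}
\item The kernel of $\alpha\colon R_2\rightarrow(R/J)_5$ is spanned by
$x_1^2,x_2^2,x_3^2$.
\item The generators $x_1^2T$ and $x_2x_3T^2$ in (\ref{generators}) lift to
\[ \ff_1=x_1^2T-x_2x_3T_1,\qquad \hh_1=x_2x_3T^2-x_1^2T_2T_3 . \]
The other four are obtained by permuting the indices cyclically.
\item $\BB$ splits into three $2\times2$ blocks, and
$\det\BB=\pm(T^3-T_1T_2T_3)^3$.
\end{itemize}
}\end{Example}

\section{Quaternary Forms}

Let $d=4$ and $n=s=2$. Then $\mu=1$ and $N=q=4$, so $\ff$ is empty.
Theorem~\ref{main} and Proposition~\ref{balanced} give the following, which contains
\cite[Theorems 5.1 and 5.2]{HSV}.

\begin{Theorem}
Let $I\subset k[x_1,\ldots,x_4]$ be a $2$-balanced almost complete intersection of
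finite colength, generated by quadrics. Then $L_2/S_1L_1$ is minimally generated by
four forms with linear coefficients. The determinant of their matrix $\BB$ is nonzero,
has degree $8$, and is a power of $\pp$ up to a scalar.
\end{Theorem}

\end{document}
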